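\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{QU}[theorem]{Question}
\newtheorem{DE}[theorem]{Definition}
\newcounter{claimnb}[theorem]
\renewcommand{\theclaimnb}{\arabic{claimnb}}
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\title{On packing dijoins in digraphs with few sources and sinks,\\ or with many spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a digraph with nonnegative integer arc weights $w$, and let $\tau$ be the least weight of a directed cut. A \emph{dijoin} is a set of arcs meeting all directed cuts. Edmonds and Giles conjectured that $\tau$ dijoins can always be packed within the weights. Schrijver showed that this is false, and the case $w=\1$ is Woodall's Conjecture. We prove two results, both of which allow arcs of weight zero.
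\begin{itemize}
\item[(i)] If $D$ has $z$ sources and sinks in total, then at least $\tau-\max\{z-3,0\}$ dijoins can be packed. The error does not depend on $\tau$, on the size of $D$, or on its connectivity.
\item[(ii)] If the vertices whose net out-weight is not a multiple of $\tau$ lie in a subgraph that packs $\tau-1$ spanning trees, then $\tau$ dijoins can be packed.
\end{itemize}
By (i), the Edmonds--Giles Conjecture is asymptotically correct whenever $z=o(\tau)$. Result (ii) contains the theorem of M\'esz\'aros for prime powers $\tau$ and the theorem of Abdi, Dalirrooyfard and Neuwohner for $\tau=2$. We do not settle Woodall's Conjecture.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} dijoins, approximate min-max theorem, Woodall's Conjecture, submodular flow, tight cut decomposition, spanning tree packing

\section{Introduction}\label{sec:intro}

Let $D=(V,A)$ be a loopless digraph, possibly with parallel arcs, and let $w\in\Z^A_{\ge0}$. A \emph{shore} is a set $U$ with $\emptyset\ne U\subsetneq V$ that no arc enters, and the set $\delta^+(U)$ of arcs leaving a shore is a \emph{dicut}. A set of arcs that meets all dicuts is a \emph{dijoin}. A \emph{$w$-weighted packing} is a list of dijoins in which each arc $a$ occurs at most $w_a$ times. We write $\tau(D,w)$ for the least weight of a dicut and $\nu(D,w)$ for the largest size of a $w$-weighted packing. Each member of a packing uses an arc of each dicut, so $\nu(D,w)\le\tau(D,w)$.

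Edmonds and Giles~\cite{EG} conjectured that the two numbers are equal. Schrijver~\cite{Sch80} found a weighted digraph with $\tau=2$ and $\nu=1$. For $w=\1$, equality is a conjecture of Woodall~\cite{Woodall} that is open even for $\tau=3$. Abdi, Cornu\'ejols and Zlatin~\cite{ACZ} gave sufficient conditions for equality in terms of the vertex degrees modulo $\tau$. We study the following broader question.

\begin{QU}\label{main-question}
Which features of $(D,w)$ control the gap $\tau(D,w)-\nu(D,w)$?
\end{QU}

\subsection{Highlights of this paper}

Contracting the strong components of $D$ does not change its dicuts, so the following definition loses no generality.

\begin{DE}
A \emph{terminal} of an acyclic digraph is a vertex that is a source or a sink. For any digraph $D$, let $z(D)$ be the number of terminals after all strong components are contracted, and let
$$\ell(D):=\max\{z(D)-3,\,0\}.$$
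\end{DE}

\paragraph{Two principal results.} Let $\tau\ge2$ be an integer, and suppose that every dicut of $(D,w)$ has weight at least $\tau$.
\begin{enumerate}
\item[{\bf R1}] There is a $w$-weighted packing of at least $\tau-\ell(D)$ dijoins, each of which meets every dicut of weight $\tau$ exactly once.
\item[{\bf R2}] Let $W$ be a nonempty vertex set that contains every $v$ with $w(\delta^+(v))\not\equiv w(\delta^-(v))\pmod\tau$. Suppose the arcs inside $W$, taken with multiplicities $w$ and without directions, contain $\tau-1$ disjoint spanning trees of $W$. Then there is a $w$-weighted packing of $\tau$ dijoins.
\end{enumerate}

{\bf R1} is the main result. It is an approximate min-max theorem for all weighted digraphs, and the vertices that are not terminals, however numerous and however they are joined, contribute nothing to its error. In the plane it has a dual form: if the directed cycles of a strongly connected plane digraph have weight at least $\tau$, then the number of feedback arc sets that can be packed falls short of $\tau$ by less than the number of directed faces (Corollary~\ref{planar}).

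\paragraph{The limits.} Some error term is necessary in {\bf R1}, since Schrijver's example has six terminals and gap $1$. We do not claim that $z-3$ is the best possible term, and {\bf R1} says nothing when $z\ge\tau+3$. The hypothesis of {\bf R2} cannot be dropped, by the same example, but for $\tau\ge3$ it is much stronger than the connectivity that is conjectured to suffice~\cite{CEKSS}. Neither result decides Woodall's Conjecture for any value $\tau\geq 3$.

\subsection{Our approach}\label{sec:approach}

\paragraph{Peel or tighten.} To prove {\bf R1} we choose a dijoin $J$ that meets each dicut of weight $\tau$ once. If every dicut keeps weight at least $\tau-1$ when $J$ is removed, then we keep $J$ and continue. Otherwise some dicut \emph{blocks} $J$. In that case we give up one dijoin, and use $J$ only as a direction in which to lower the weights. This produces an instance with parameter $\tau-1$ in which a blocking dicut has minimum weight. The problem then splits along that dicut into two smaller problems.

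A digraph may have a very large number of nested dicuts, so the number of sacrifices has to be controlled. The key point is that, after some lossless reductions and with a suitable choice of $J$, \emph{every blocking dicut has at least two terminals on each side}. A set of $z$ terminals can be split in this way at most $z-3$ times.

\paragraph{Flows on trees.} To prove {\bf R2} we first solve the problem with flows that may be negative or larger than one. We give each of $\tau-1$ flows its own spanning tree, and let the last flow absorb the rest. On every arc exactly one flow is then positive, and the signs define the packing.

\paragraph{Borrowed ideas.} Working with the net outflows at the vertices, instead of the values on the arcs, comes from~\cite{ACZ,ACZam}. Gluing packings along a minimum dicut is standard, and is used in the appendix of~\cite{ACZ}. Moving a point until a new inequality becomes tight is the usual proof of Carath\'eodory's theorem; see~\cite{GR} for an integer version. Our reduction that merges two arcs is a variant of splitting-off. Rounding an unbounded integral flow by its signs was introduced, for two dijoins, by Abdi, Dalirrooyfard and Neuwohner~\cite{ADN}.

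\subsection{Contextual background}\label{sec:background}

\paragraph{Sources and sinks.} Schrijver~\cite{Sch82}, and Feofiloff and Younger~\cite{FY}, proved that $\nu=\tau$ if every source has a directed path to every sink. This covers the digraphs with $z\le3$. Guenin and Williams~\cite{GW} conjectured that it is enough for one source to reach all sinks and for one sink to be reached by all sources. Further counterexamples to the Edmonds--Giles Conjecture appear in~\cite{CG}. These works concern the pattern in which sources reach sinks, whereas {\bf R1} allows every pattern.

\paragraph{Approximate packings.} By the Lucchesi--Younger theorem~\cite{LY} and blocking duality, dijoins can be packed fractionally with value $\tau$. Rounding down a basic solution loses fewer than $|A|$ dijoins, which gives no information for $0,1$ weights. Shepherd and Vetta~\cite{SV} found a half-integral packing of value $\tau/2$, and asked whether $\nu=\Omega(\tau)$. Cornu\'ejols, Liu and Ravi~\cite{CLR} proved $\nu\ge\lfloor\tau/6\rfloor$ for $w=\1$ by means of nowhere-zero flows; their method does not apply to arcs of weight zero. {\bf R1} matches or improves their bound when $z\le 5\tau/6$. We know of no published bound on the gap that depends only on the number of terminals.

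\paragraph{Degrees and connectivity.} Put
$$\rho:=\frac1\tau\sum_{v\in V}\big((w(\delta^+(v))-w(\delta^-(v)))\bmod\tau\big).$$
It is shown in~\cite{ACZ} that $\tau$ dijoins can be packed if $\rho\le2$, and also if $\rho=\tau=3$ and $w=\1$. M\'esz\'aros~\cite{Mes} used Olson's Lemma to prove Woodall's Conjecture when $\tau$ is a prime power and the underlying graph is $(\tau-1,1)$-partition-connected; such a graph has $\tau-1$ disjoint spanning trees. Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} proved that two dijoins can be packed if $\tau=2$ and the arcs of positive weight form a connected spanning subgraph, as conjectured in~\cite{CEKSS}. These last two theorems are instances of {\bf R2} with $W=V$. The case $|W|=1$ of {\bf R2} is the case $\rho=0$.

\subsection{Some examples}\label{sec:examples}

\paragraph{A blocking dicut.} Schrijver's digraph has vertices $q_i,p_i,t_i,h_i$ for $i\in\Z_3$. The arcs $(t_i,p_i)$, $(q_i,p_i)$ and $(q_i,h_i)$ have weight $1$, and the arcs $(t_i,p_{i-1})$, $(q_i,t_{i+1})$, $(q_i,h_{i-1})$ and $(h_i,p_{i+1})$ have weight $0$. Here $\tau=2$, the $q_i$ are the sources, and the $p_i$ are the sinks. The set $J=\{(q_i,p_i):i\in\Z_3\}$ is a dijoin with one arc at each terminal. It is blocked by the shore $\{q_i,h_i:i\in\Z_3\}$, whose dicut has weight $3$ and loses all of it to $J$. This dicut has three terminals on each side.

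\paragraph{The parameters $z$ and $\rho$.} In a weighted acyclic digraph with $\tau\geq 2$, replace an arc of weight $c$ by a directed path with $2m+1$ arcs, of weights $c,c+1,c,\dots,c+1,c$. This changes neither $\tau$ nor $z$, and it raises $\rho$ by $m$. So $\rho$ is not bounded by any function of $z$. The lifting procedure of~\cite{ACZ} preserves $\rho$ but turns every vertex into a terminal, and for this reason we do not use it.

\subsection{Outline of the paper}

{\bf R1} is proved in three stages.
\begin{enumerate}
\item[Stage 1] In \S\ref{sec:rounding} we recall two integrality theorems, and use them to round a fractional cover of the dicuts without disturbing its tight dicuts.
\item[Stage 2] In \S\ref{sec:gluing} we split an instance along a tight dicut, and glue two packings that may be incomplete.
\item[Stage 3] In \S\ref{sec:main} we carry out the reductions, and then peel or tighten.
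\end{enumerate}
We prove {\bf R2} in \S\ref{sec:trees}, in the more general setting of crossing families. Open questions are collected in \S\ref{sec:future}.

\subsection{Notation and terminology}

We write $[k]:=\{1,\dots,k\}$, and $\chi_S$ for the incidence vector of a set $S$. For $U\subseteq V$, let $d^+(U):=|\delta^+(U)|$ and $d^-(U):=|\delta^-(U)|$, and let $\delta(U):=\delta^+(U)\cup\delta^-(U)$. A directed path may consist of a single vertex. For $x\in\R^A$ define $\partial x\in\R^V$ by
$$\partial x(v):=x(\delta^+(v))-x(\delta^-(v)).$$
Then $\partial x(V)=0$, and $\partial x(U)=x(\delta^+(U))$ for every shore $U$.

A family $\mathcal C$ of nonempty proper subsets of $V$ is \emph{crossing} if it contains $U\cap U'$ and $U\cup U'$ whenever $U,U'\in\mathcal C$, $U\cap U'\neq\emptyset$ and $U\cup U'\ne V$. A function $f$ on $\mathcal C$ is \emph{crossing submodular} if $f(U\cap U')+f(U\cup U')\le f(U)+f(U')$ for all such pairs. The shores form a crossing family, and so do their complements.

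\begin{RE}\label{modular}
If $U,U'$ are shores with $U\cap U'\ne\emptyset$ and $U\cup U'\neq V$, then for every $x\in\R^A$,
$$x(\delta^+(U))+x(\delta^+(U'))=x(\delta^+(U\cap U'))+x(\delta^+(U\cup U')).$$
\end{RE}

Indeed, both sides equal $\partial x(U)+\partial x(U')$.

\section{Rounding a fractional cover of the dicuts}\label{sec:rounding}

The proofs of {\bf R1} and {\bf R2} rest on the following two theorems.

\begin{theorem}[Fujishige~\cite{Fuj}, see \cite{Sch03}, Theorem 49.8]\label{boxTDI}
For $i=1,2$, let $f_i$ be an integer-valued crossing submodular function on a crossing family $\mathcal C_i$ over $V$, and let $p,q\in\Z^V$. Then every nonempty face of the polytope
$$\{y\in\R^V:\ y(V)=0,\ \ p\le y\le q,\ \ y(X)\le f_i(X)\ \ \forall X\in\mathcal C_i,\ i=1,2\}$$
contains an integral point.
\end{theorem}

\begin{theorem}[see \cite{Sch03}, Corollary 11.2f]\label{transshipment}
Let $w\in\Z^A_{\ge0}$, and let $y\in\Z^V$ with $y(V)=0$. There is an $x\in\Z^A$ with $\0\le x\le w$ and $\partial x=y$ if, and only if, $y(X)\le w(\delta^+(X))$ for all $X\subseteq V$.
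\end{theorem}

\begin{LE}[Rounding]\label{rounding}
Let $w\in\Z^A_{\ge 0}$ and $k\in\Z$. Let $x\in\R^A$ satisfy $\0\le x\le w$, and $x(\delta^+(U))\ge k$ for every shore $U$. Then there is an $x'\in\Z^A$ with $\0\le x'\le w$ such that
\begin{enumerate}[(1)]
\item $x'(\delta^+(U))\ge k$ for every shore $U$, with equality whenever $x(\delta^+(U))=k$, and
\item $\lfloor\partial x(v)\rfloor\le\partial x'(v)\le\lceil\partial x(v)\rceil$ for every $v\in V$.
\end{enumerate}
\end{LE}
\begin{proof}
Let $\mathcal C_1$ consist of the complements of the shores, with $f_1:=-k$. Let $\mathcal C_2$ consist of all nonempty proper subsets of $V$, with $f_2(X):=w(\delta^+(X))$. Take $p:=\lfloor\partial x\rfloor$ and $q:=\lceil\partial x\rceil$. When $y(V)=0$, the constraints from $\mathcal C_1$ say that $y(U)\ge k$ for every shore $U$. So $\partial x$ lies in the polytope of Theorem~\ref{boxTDI}. Let $y$ be an integral point of the smallest face containing $\partial x$. Then $y(U)=k$ for each shore $U$ with $\partial x(U)=k$. By the constraints from $\mathcal C_2$ and Theorem~\ref{transshipment}, $y=\partial x'$ for an integral $x'$ with $\0\le x'\le w$. This vector satisfies (1) and (2).
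\end{proof}

\section{Cutting and gluing along a tight dicut}\label{sec:gluing}

\begin{DE}
Let $\tau\ge1$ be an integer. A \emph{$\tau$-instance} is a pair $(D,w)$, where $D$ is an acyclic digraph with at least two vertices, $w\in\{0,1\}^A$, and every dicut has weight at least $\tau$. A shore, or its dicut, is \emph{tight} if the dicut has weight exactly $\tau$. A $w$-weighted packing is \emph{snug} if each of its members meets each tight dicut exactly once.
\end{DE}

The digraph of a $\tau$-instance is weakly connected, so no vertex is both a source and a sink. Every shore contains a source, and the complement of every shore contains a sink.

\begin{DE}
A shore $U$ is \emph{trivial} if $|U|=1$ or $|V-U|=1$. It is \emph{branching} if each of $U$ and $V-U$ contains at least two terminals.
\end{DE}

The dicuts of the trivial shores are the sets $\delta(v)$, where $v$ is a terminal.

Let $U$ be a shore of a $\tau$-instance $(D,w)$. Obtain $(D_1,w_1)$ by shrinking $V-U$ to one vertex, and $(D_2,w_2)$ by shrinking $U$ to one vertex. In each case the arcs inside the shrunk set are deleted, and the other arcs keep their weights. We call these the \emph{pieces} of $(D,w)$ at $U$. The new vertex is a sink of $D_1$ and a source of $D_2$, so both digraphs are acyclic. Their dicuts are dicuts of $D$, so both pieces are $\tau$-instances. The arcs common to the two pieces are those of $\delta^+(U)$.

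\begin{LE}\label{count}
We have $\ell(D_1)+\ell(D_2)\le\ell(D)$. If $U$ is branching, then $\ell(D_1)+\ell(D_2)=\ell(D)-1$.
\end{LE}
\begin{proof}
The terminals of $D_1$ are the new vertex and the terminals of $D$ in $U$. The terminals of $D_2$ are the new vertex and the terminals of $D$ in $V-U$. Hence $z(D_1)+z(D_2)=z(D)+2$, and both summands are at least $2$. If one of them equals $2$, then the other equals $z(D)$, and $\ell(D_1)+\ell(D_2)=\ell(D)$. Otherwise $U$ is branching, both summands are at least $3$, and $\ell(D_1)+\ell(D_2)=z(D)-4=\ell(D)-1$.
\end{proof}

\begin{LE}[Gluing]\label{gluing}
Suppose $U$ is tight, and $(D_i,w_i)$ has a snug packing of size at least $\tau-\ell_i$ for $i=1,2$. Then $(D,w)$ has a snug packing of size at least $\tau-\ell_1-\ell_2$.
\end{LE}
\begin{proof}
The dicut $\delta^+(U)$ is tight in both pieces. So each member of either packing contains exactly one of its $\tau$ arcs of weight $1$, and distinct members of the same packing contain distinct arcs. At most $\ell_i$ of these arcs are left unused by the $i$th packing. Hence at least $\tau-\ell_1-\ell_2$ of them are used by both packings. For such an arc $a$, let $J^i_a$ be the member of the $i$th packing containing $a$, and put $J_a:=J^1_a\cup J^2_a$. The sets $J_a$ are pairwise disjoint and consist of arcs of weight $1$. Moreover, $J_a\cap A(D_i)=J^i_a$ for $i=1,2$.

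Let $U'$ be a shore of $D$. We show that $|J_a\cap\delta^+(U')|\ge1$, with equality if $U'$ is tight. If $U\cap U'=\emptyset$, then $\delta^+(U')$ is a dicut of $D_2$. If $U\cup U'=V$, then it is a dicut of $D_1$. In these two cases there is nothing more to prove. Otherwise $\delta^+(U\cap U')$ is a dicut of $D_1$ and $\delta^+(U\cup U')$ is a dicut of $D_2$. By Remark~\ref{modular},
$$|J_a\cap\delta^+(U')|=|J^1_a\cap\delta^+(U\cap U')|+|J^2_a\cap\delta^+(U\cup U')|-1\ge1.$$
If $U'$ is tight, then Remark~\ref{modular} applied to $w$ shows that $U\cap U'$ and $U\cup U'$ are tight. The first two terms on the right are then equal to $1$, as required.
\end{proof}

\section{Packing all but $z-3$ dijoins}\label{sec:main}

In this section we prove {\bf R1}.

\subsection{Acyclic digraphs with $0,1$ weights}

\begin{theorem}\label{main-instance}
Every $\tau$-instance $(D,w)$ has a snug packing of size at least $\tau-\ell(D)$.
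\end{theorem}
\begin{proof}
Suppose not. Choose a counterexample for which the triple $(\tau,|V|,w(A))$ is lexicographically least. Reversing all arcs gives another counterexample with the same triple. So each claim below also holds with the roles of sources and sinks exchanged.

\begin{claim}\label{c-trivial}
Every tight shore is trivial.
\end{claim}
\begin{cproof}
The pieces at a nontrivial tight shore are $\tau$-instances with fewer vertices, so the theorem holds for them. By Lemmas~\ref{count} and~\ref{gluing}, it then holds for $(D,w)$, a contradiction.
\end{cproof}

\begin{claim}\label{c-minimal}
Every arc of weight $1$ is incident with a terminal $v$ such that $w(\delta(v))=\tau$.
\end{claim}
\begin{cproof}
By Claim~\ref{c-trivial}, an arc violating this lies in no tight dicut. Change its weight to $0$. The result is a $\tau$-instance of smaller total weight, in which all tight dicuts of $(D,w)$ are still tight. A snug packing for it is a snug packing for $(D,w)$, a contradiction.
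\end{cproof}

The next claim uses the unit of slack that Claim~\ref{c-trivial} provides on all nontrivial dicuts.

\begin{claim}\label{c-merge}
There are no arcs $a=(s,h)$ and $a'=(t,p)$ of weight $1$ such that neither $h$ nor $t$ is a terminal, $D$ has a directed path from $t$ to $h$, and $D$ has a directed path from $s$ to $p$.
\end{claim}
\begin{cproof}
Suppose there are. By Claim~\ref{c-minimal}, $s$ is a source and $p$ is a sink; in particular $a\ne a'$. Obtain $(D',w')$ by adding a new arc $e=(s,p)$ of weight $1$ and changing the weights of $a$ and $a'$ to $0$. Since $s$ already reaches $p$, the digraph $D'$ is acyclic and has the same shores and the same terminals as $D$.

Let $U$ be a shore. For any arc $(u,v)$, the number $\chi_U(u)-\chi_U(v)$ is $1$ if the arc leaves $U$, and $0$ otherwise. Therefore
\begin{equation}\tag{$\star$}
|\{a,a'\}\cap\delta_{D'}^+(U)|-|\{e\}\cap\delta_{D'}^+(U)|=\chi_U(t)-\chi_U(h).
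\end{equation}
The right-hand side is $0$ or $1$, because $t$ reaches $h$. Suppose it is $1$, so that $t\in U$ and $h\notin U$. As $t$ is not a source, $U\ne\{t\}$. As $h$ is not a sink, $V-U\neq\{h\}$. So $U$ is nontrivial, and $w(\delta_D^+(U))\ge\tau+1$ by Claim~\ref{c-trivial}.

It follows that $(D',w')$ is a $\tau$-instance, and that the right-hand side of $(\star)$ vanishes for every tight shore of $(D,w)$. In particular, these shores are tight in $(D',w')$. The total weight has dropped by one, so $(D',w')$ has a snug packing of size at least $\tau-\ell(D)$. No member of it contains $a$ or $a'$. If a member contains $e$, replace $e$ by $a$ and $a'$. By $(\star)$, this does not decrease the number of its arcs leaving any shore, and it does not change that number for a tight shore of $(D,w)$. We obtain a snug packing for $(D,w)$, a contradiction.
\end{cproof}

\begin{claim}\label{c-side}
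Let $U$ be a shore that is not branching. Then there is a terminal $v$ such that every arc of weight $1$ in $\delta(v)$ belongs to $\delta^+(U)$.
\end{claim}
\begin{cproof}
By symmetry, we may assume that $U$ contains exactly one terminal. This terminal is a source $s$, and $s$ reaches every vertex of $U$. We show that $v=s$ works. If not, there is an arc $a=(s,h)$ of weight $1$ with $h\in U$. The vertex $h$ is not a terminal, so $w(\delta(s))=\tau$ by Claim~\ref{c-minimal}.

Let $U_h$ be the set of vertices that reach $h$. It is a shore contained in $U$. Its dicut has weight at least $\tau$ and does not contain $a$, so at most $\tau-1$ of its arcs of weight $1$ have tail $s$. Hence it contains an arc $a'=(t,p)$ of weight $1$ with $t\ne s$. Since $t\in U-\{s\}$, the vertex $t$ is not a terminal. Now $t$ reaches $h$, and $s$ reaches $p$ through $t$. This contradicts Claim~\ref{c-merge}.
\end{cproof}

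Apply Lemma~\ref{rounding} with $k=1$ and $x=w/\tau$. We obtain a dijoin $J$, consisting of arcs of weight $1$, that meets every tight dicut exactly once and satisfies
\begin{equation}\label{box}
|J\cap\delta(v)|\le\left\lceil\frac{w(\delta(v))}{\tau}\right\rceil\qquad\text{for every terminal $v$.}
\end{equation}
If $\tau=1$, then $J$ alone is the required packing. So $\tau\ge2$. Put $r:=w-\chi_J\ge\0$, and say that a shore $U$ \emph{blocks} if $r(\delta^+(U))<\tau-1$.

\begin{claim}\label{c-exists}
Some shore blocks.
\end{claim}
\begin{cproof}
Otherwise $(D,r)$ is a $(\tau-1)$-instance, and it has a snug packing of size at least $\tau-1-\ell(D)$. Every tight dicut of $(D,w)$ has $r$-weight $\tau-1$, so it is tight in $(D,r)$. Adding $J$ to the packing gives a snug packing for $(D,w)$ of size at least $\tau-\ell(D)$, a contradiction.
\end{cproof}

\begin{claim}\label{c-branching}
Every shore that blocks is branching.
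\end{claim}
\begin{cproof}
Let $U$ be a shore that is not branching. Take $v$ as in Claim~\ref{c-side}, and put $m:=w(\delta(v))\ge\tau$. By~\eqref{box},
$$r(\delta^+(U))\ge r(\delta(v))\ge m-\lceil m/\tau\rceil\ge\tau-1.$$
The last step holds because $m-\lceil m/\tau\rceil$ is nondecreasing in the integer $m$. So $U$ does not block.
\end{cproof}

We now give up one dijoin in order to make a blocking shore tight.

\begin{claim}\label{c-tighten}
There is a $(\tau-1)$-instance $(D,w')$ with $w'\le w$ that has a tight branching shore, and in which every tight shore of $(D,w)$ is tight.
\end{claim}
\begin{cproof}
For $\lambda\in[0,1]$, let
$$x_\lambda:=(1-\lambda)\,\frac{\tau-1}{\tau}\,w+\lambda r,$$
so that $\0\le x_\lambda\le w$. For each shore $U$, the function $\lambda\mapsto x_\lambda(\delta^+(U))$ is affine, and its value at $0$ is at least $\tau-1$. If $U$ does not block, then it is at least $\tau-1$ on all of $[0,1]$. If $U$ is tight in $(D,w)$, then it is constantly $\tau-1$. If $U$ blocks, then it is strictly decreasing, and equals $\tau-1$ at exactly one point $\lambda_U\in[0,1)$.

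By Claim~\ref{c-exists}, we may choose a blocking shore $U^\star$ that minimizes $\lambda_U$. Let $x:=x_{\lambda_{U^\star}}$. Then $x(\delta^+(U))\ge\tau-1$ for every shore $U$, with equality for $U^\star$ and for all tight shores of $(D,w)$. Let $w'$ be the vector given by Lemma~\ref{rounding} for $x$ and $k=\tau-1$. The shore $U^\star$ is branching by Claim~\ref{c-branching}, so $w'$ is as required.
\end{cproof}

Let $(D_1,w'_1)$ and $(D_2,w'_2)$ be the pieces of $(D,w')$ at a tight branching shore. They are $(\tau-1)$-instances, so the theorem holds for them. By Lemmas~\ref{count} and~\ref{gluing}, $(D,w')$ has a snug packing of size at least
$$(\tau-1)-\ell(D_1)-\ell(D_2)=\tau-\ell(D).$$
By Claim~\ref{c-tighten}, this is also a snug packing for $(D,w)$. This contradiction finishes the proof.
\end{proof}

\subsection{Arbitrary weighted digraphs}

\begin{theorem}\label{main}
Let $(D,w)$ be a weighted digraph that is not strongly connected, in which every dicut has weight at least $\tau\ge1$. Then there is a $w$-weighted packing of at least $\tau-\ell(D)$ dijoins, each of which meets every dicut of weight $\tau$ exactly once. In particular,
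$$\tau(D,w)-\max\{z(D)-3,\,0\}\ \le\ \nu(D,w)\ \le\ \tau(D,w).$$
\end{theorem}
\begin{proof}
Contract the strong components, and replace each arc $a$ with $w_a\ge2$ by $w_a$ parallel arcs of weight $1$. The result is a $\tau$-instance with $z(D)$ terminals. Apply Theorem~\ref{main-instance}, and replace each copy of an arc by the original. A member of the packing contains at most one copy of any arc of a tight dicut, so the intersections with the tight dicuts keep their size.
\end{proof}

A strongly connected digraph has no dicuts, and then {\bf R1} is trivial. So Theorem~\ref{main} proves {\bf R1}. We record two consequences. The first concerns the question of Shepherd and Vetta~\cite{SV}.

\begin{CO}
For integers $k\ge1$ and $z\ge3$, every weighted digraph with $z(D)\le z$ and $\tau(D,w)\ge k+z-3$ has a $w$-weighted packing of $k$ dijoins. Along any sequence of weighted digraphs with $z(D)=o(\tau(D,w))$, the ratio $\nu(D,w)/\tau(D,w)$ tends to $1$.\qed
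\end{CO}

A face of a plane digraph is \emph{directed} if its boundary walk traverses all its arcs forwards, or all of them backwards. A \emph{feedback arc set} is a set of arcs meeting all directed cycles.

\begin{CO}\label{planar}
Let $H$ be a strongly connected plane digraph with at least one arc and with $z$ directed faces. Let $w$ be nonnegative integer arc weights such that every directed cycle has weight at least $\tau\geq 1$. Then there are at least $\tau-\max\{z-3,0\}$ feedback arc sets that together use each arc $a$ at most $w_a$ times.
\end{CO}
\begin{proof}
The planar dual $D$ of $H$ is acyclic, and its terminals are the directed faces of $H$. The minimal dicuts of $D$ are the directed cycles of $H$, so the dijoins of $D$ are the feedback arc sets of $H$. Apply Theorem~\ref{main}.
\end{proof}

\section{Packing $\tau$ dijoins with $\tau-1$ spanning trees}\label{sec:trees}

In this section we prove {\bf R2}. Spanning trees are always meant in the undirected sense.

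\subsection{Strengthening sets}

\begin{DE}[\cite{ADN}]
Let $D=(V,A)$ be a digraph and $\mathcal C$ a crossing family over $V$. A set $J\subseteq A$ is a \emph{strengthening set for $\mathcal C$} if, after the arcs of $J$ are reversed, some arc leaves each member of $\mathcal C$.
\end{DE}

Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} conjectured that the conclusion of the next theorem holds whenever $D$ is weakly connected and satisfies (a). They proved this for $\tau=2$.

\begin{theorem}\label{strengthening}
Let $\tau\ge2$ be an integer, $D=(V,A)$ a digraph, $\mathcal C$ a crossing family over $V$, and $W$ a nonempty subset of $V$. Suppose that
\begin{enumerate}[(a)]
\item $d^-(U)+(\tau-1)d^+(U)\ge\tau$ for every $U\in\mathcal C$,
\item $d^+(v)\equiv d^-(v)\pmod\tau$ for every $v\in V-W$, and
\item $D[W]$ has $\tau-1$ arc-disjoint spanning trees $T_1,\dots,T_{\tau-1}$.
\end{enumerate}
Then $A$ can be partitioned into $\tau$ strengthening sets for $\mathcal C$.
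\end{theorem}
\begin{proof}
Let $b:=\partial\1$, and let $f(U):=d^+(U)-1$ for $U\in\mathcal C$. The function $f$ is crossing submodular, and (a) says that $b(U)\le\tau f(U)$ for all $U\in\mathcal C$. For $j\in[\tau]$, call a vector $c\in\Z^V$ \emph{$j$-good} if
$$c(V)=0,\qquad c(U)\le jf(U)\ \ \forall U\in\mathcal C,\qquad c(v)=j\,b(v)/\tau\ \ \forall v\in V-W.$$
Thus $b$ is $\tau$-good.

\begin{claim}\label{d-y}
There are $1$-good vectors $y_1,\dots,y_\tau$ whose sum is $b$.
\end{claim}
\begin{cproof}
It is enough to write a $j$-good vector $c$, with $j\ge2$, as the sum of a $1$-good and a $(j-1)$-good vector. Consider the system
$$y(V)=0,\qquad\lfloor c/j\rfloor\le y\le\lceil c/j\rceil,$$
$$y(U)\le f(U)\quad\text{and}\quad y(V-U)\le(j-1)f(U)-c(U)\qquad\forall U\in\mathcal C.$$
The last inequalities are given by a crossing submodular function on the complements of the members of $\mathcal C$. The vector $c/j$ is a solution, so Theorem~\ref{boxTDI} gives an integral solution $y$. For $v\notin W$, the number $c(v)/j=b(v)/\tau$ is an integer by (b), so $y(v)=b(v)/\tau$. Also $(c-y)(U)=c(U)+y(V-U)\le(j-1)f(U)$ for all $U\in\mathcal C$. Hence $y$ is $1$-good and $c-y$ is $(j-1)$-good.
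\end{cproof}

Let $A_0$ be the set of arcs with at least one end outside $W$.

\begin{claim}\label{d-F}
$A_0$ has a partition into sets $F_1,\dots,F_\tau$, possibly empty, such that $\partial\chi_{F_i}(v)=b(v)/\tau$ for all $i\in[\tau]$ and $v\in V-W$.
\end{claim}
\begin{cproof}
Shrink $W$ to one vertex, leaving a digraph with arc set $A_0$. In this digraph, $\partial\1=\tau\beta$ for an integral vector $\beta$. This holds at the vertices of $V-W$ by (b), and at the new vertex because the entries sum to zero. Suppose $B\subseteq A_0$ satisfies $\partial\chi_B=j\beta$ for some $j\ge2$. Then $\beta(X)\le\frac1j|B\cap\delta^+(X)|\le|B\cap\delta^+(X)|$ for every vertex set $X$. By Theorem~\ref{transshipment}, some $F\subseteq B$ has $\partial\chi_F=\beta$, and then $\partial\chi_{B-F}=(j-1)\beta$. Starting from $B=A_0$ and repeating gives the partition.
\end{cproof}

\begin{claim}\label{d-x}
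There are $x^1,\dots,x^\tau\in\Z^A$ with $\partial x^i=y_i$ for all $i\in[\tau]$, such that for every arc $a$ exactly one of $x^1_a,\dots,x^\tau_a$ is positive.
\end{claim}
\begin{cproof}
Let $i\in[\tau-1]$. By Claims~\ref{d-y} and~\ref{d-F}, the integral vector $y_i-\partial\chi_{F_i}$ vanishes outside $W$ and has sum zero. Since $T_i$ is a spanning tree of $W$, this vector equals $\partial u^i$ for some $u^i\in\Z^A$ supported on $T_i$. The entries of $u^i$ may have either sign. Put
$$x^i:=\chi_{F_i}+u^i\quad(i\in[\tau-1]),\qquad x^\tau:=\1-\sum_{i=1}^{\tau-1}x^i.$$
Then $\partial x^i=y_i$ for every $i\in[\tau]$.

Consider an arc $a$. If $a\in F_i$ for some $i\in[\tau]$, then $x^i_a=1$ and the other values are $0$. If $a\in T_i$, then $x^i_a$ and $x^\tau_a$ are integers with sum $1$, so exactly one of them is positive, and the other values are $0$. In the remaining case $x^\tau_a=1$ and the other values are $0$.
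\end{cproof}

Let $J_i:=\{a\in A:x^i_a\ge1\}$. By Claim~\ref{d-x}, the sets $J_1,\dots,J_\tau$ partition $A$. Suppose that no arc leaves some $U\in\mathcal C$ after $J_i$ is reversed. Then $x^i_a\ge1$ for all $a\in\delta^+(U)$, and $x^i_a\le0$ for all $a\in\delta^-(U)$. This gives $y_i(U)=\partial x^i(U)\ge d^+(U)>f(U)$, although $y_i$ is $1$-good. So every $J_i$ is a strengthening set for $\mathcal C$.
\end{proof}

\subsection{Dijoins}

\begin{theorem}\label{trees}
Statement {\bf R2} holds. In particular, if every dicut of $(D,w)$ has weight at least $\tau\ge2$, and every cut has weight at least $2\tau-2$ when directions are ignored, then there is a $w$-weighted packing of $\tau$ dijoins.
\end{theorem}
\begin{proof}
Let $D'$ be the digraph on $V$ with $w_a$ copies of each arc $a$, and let $\mathcal C$ be the family of complements of the shores of $D$. No arc of $D'$ leaves a member of $\mathcal C$, and at least $\tau$ arcs enter it. So $D'$ satisfies (a) of Theorem~\ref{strengthening}, while (b) and (c) are the hypotheses of {\bf R2}. A strengthening set of $D'$ for $\mathcal C$ must contain an arc entering each member of $\mathcal C$, so it gives a dijoin of $D$. The partition from Theorem~\ref{strengthening} therefore gives the packing.

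For the last assertion take $W=V$. A $(2\tau-2)$-edge-connected graph has $\tau-1$ disjoint spanning trees, by the theorem of Tutte and Nash-Williams (see \cite{Sch03}, Chapter 51).
\end{proof}

Taking for $\mathcal C$ all nonempty proper subsets of $V$ proves the strengthening-set form of Woodall's Conjecture, due to Schrijver~\cite{SchNote}, for the digraphs satisfying (b) and (c).

\section{Directions for further research}\label{sec:future}

\subsection{Counting sources only}

A weighted digraph with a single source has gap zero, whatever the number of its sinks~\cite{Sch82,FY}. Our proof treats sources and sinks alike, and does not explain this.

\begin{QU}
Is $\tau(D,w)-\nu(D,w)$ bounded by a function of the number of sources alone?
\end{QU}

The method of \S\ref{sec:main} would give a positive answer if $J$ could be chosen so that every blocking shore contains at least two sources and misses at least one.

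\subsection{Sharing the sacrifices}

In Claim~\ref{c-tighten} of Theorem~\ref{main-instance}, one dijoin is given up throughout the digraph in order to tighten a single dicut. In Lemma~\ref{gluing}, the losses of the two pieces are added because they may leave different arcs of the common dicut unused. Both steps look wasteful, and we know no example with gap larger than one.

\begin{QU}
Is $\tau(D,w)-\nu(D,w)=O(\log z(D))$? Is it bounded by an absolute constant?
\end{QU}

\subsection{Fewer trees}

Chudnovsky, Edwards, Kim, Scott and Seymour~\cite{CEKSS} conjectured that one spanning tree of arcs of positive weight is enough to pack $\tau$ dijoins. The proof in \S\ref{sec:trees} needs $\tau-1$ trees, because it lets only two flows share a tree.

\begin{QU}
Does {\bf R2}, with $W=V$, remain true with $\tau-2$ spanning trees when $\tau\ge3$?
\end{QU}

For $\tau=3$, a positive answer would prove the first open case of Woodall's Conjecture.

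{\small
\begin{thebibliography}{99}

\bibitem{ACZam} A.~Abdi, G.~Cornu\'ejols, and G.~Zambelli. Arc connectivity and submodular flows in digraphs. \emph{Combinatorica}, 44:1069--1090, 2024.

\bibitem{ACZ} A.~Abdi, G.~Cornu\'ejols, and M.~Zlatin. On packing dijoins in digraphs and weighted digraphs. \emph{SIAM J. Discrete Math.}, 37:2417--2461, 2023.

\bibitem{ADN} A.~Abdi, M.~Dalirrooyfard, and M.~Neuwohner. Strong orientation of a connected graph for a crossing family. arXiv:2411.13202, 2024.

\bibitem{CEKSS} M.~Chudnovsky, K.~Edwards, R.~Kim, A.~Scott, and P.~Seymour. Disjoint dijoins. \emph{J. Combin. Theory Ser. B}, 120:18--35, 2016.

\bibitem{CG} G.~Cornu\'ejols and B.~Guenin. On dijoins. \emph{Discrete Math.}, 243:213--216, 2002.

\bibitem{CLR} G.~Cornu\'ejols, S.~Liu, and R.~Ravi. Approximately packing dijoins via nowhere-zero flows. In \emph{Integer Programming and Combinatorial Optimization}, Springer, 2024. arXiv:2311.04337.

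\bibitem{EG} J.~Edmonds and R.~Giles. A min-max relation for submodular functions on graphs. \emph{Ann. Discrete Math.}, 1:185--204, 1977.

\bibitem{FY} P.~Feofiloff and D.~H. Younger. Directed cut transversal packing for source-sink connected graphs. \emph{Combinatorica}, 7:255--263, 1987.

\bibitem{Fuj} S.~Fujishige. Structures of polyhedra determined by submodular functions on crossing families. \emph{Math. Programming}, 29:125--141, 1984.

\bibitem{GR} D.~Gijswijt and G.~Regts. Polyhedra with the integer Carath\'eodory property. \emph{J. Combin. Theory Ser. B}, 102:62--70, 2012.

\bibitem{GW} B.~Guenin and A.~M. Williams. Advances in packing directed joins. In \emph{Proceedings of GRACO 2005}, Electron. Notes Discrete Math. 19, 2005.

\bibitem{LY} C.~L. Lucchesi and D.~H. Younger. A minimax theorem for directed graphs. \emph{J. London Math. Soc. (2)}, 17:369--374, 1978.

\bibitem{Mes} A.~M\'esz\'aros. A note on disjoint dijoins. \emph{Combinatorica}, 38:1485--1488, 2018.

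\bibitem{Sch80} A.~Schrijver. A counterexample to a conjecture of Edmonds and Giles. \emph{Discrete Math.}, 32:213--214, 1980.

\bibitem{Sch82} A.~Schrijver. Min-max relations for directed graphs. \emph{Ann. Discrete Math.}, 16:261--280, 1982.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SchNote} A.~Schrijver. Observations on Woodall's conjecture. Unpublished note, \url{https://homepages.cwi.nl/~lex/files/woodall.pdf}.

\bibitem{SV} F.~B. Shepherd and A.~Vetta. Visualizing, finding and packing dijoins. In \emph{Graph Theory and Combinatorial Optimization}, pages 219--254. Springer, 2005.

\bibitem{Woodall} D.~R. Woodall. Menger and K\"onig systems. In \emph{Theory and Applications of Graphs}, pages 620--635. Springer, 1978.

\end{thebibliography}
}

\end{document}
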